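\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newcounter{all}
\newtheorem{theorem}[all]{Theorem}
\newtheorem{lemma}[all]{Lemma}

\def\B{\mathcal B}
\def\calC{\mathcal C}
\def\calF{\mathcal F}
\def\calL{\mathcal L}
\def\calT{\mathcal T}
\def\calU{\mathcal U}
\def\calW{\mathcal W}
\def\fclone#1{\langle#1\rangle}
\def\fclonelim#1{\langle#1\rangle_\omega}
\def\LSM{\mathsf{LSM}}
\def\R{\mathbb{R}}
\def\Rnonneg{\R^{\geq0}}
\def\vecc{\boldsymbol c}
\def\vecu{\boldsymbol u}
\def\vecv{\boldsymbol v}
\def\vecw{\boldsymbol w}
\def\vecx{\boldsymbol x}
\def\vecy{\boldsymbol y}
\def\EQ{\mathrm{EQ}}
\def\IMP{\mathrm{IMP}}

\title[Multiplicative inequalities and functional clones]{Multiplicative inequalities determine conservative functional clones up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

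\begin{document}

\maketitle

\section{Introduction}

Fix a finite set $D$ with at least two elements. Write $\B_k$ for the set of
functions $D^k\to\Rnonneg$ and $\B$ for the union of these sets. For
$\calF\subseteq\B$, the functional clone $\fclonelim{\calF}$ consists of the
functions that can be built from $\calF$ by products, sums and limits (see
Section 3). It is called conservative if it contains $\B_1$. When
$D=\{0,1\}$, let $\LSM$ be the set of log-supermodular (lsm) functions, those
with $F(\vecx)F(\vecy)\leq F(\vecx\wedge\vecy)F(\vecx\vee\vecy)$ for all
$\vecx,\vecy$, and let $\IMP(x,y)$ be the indicator function of $x\leq y$.

Functional clones were introduced by Bulatov et al.\ \cite{lsm} to describe
gadget reductions between approximate counting problems. Their classification
of Boolean conservative clones leaves open the structure of one interval, from
$\fclonelim{\IMP,\B_1}$ to $\LSM$. The lower end corresponds to the problem
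\#BIS of counting independent sets in bipartite graphs. McQuillan
\cite{mcquillan} separated the two ends, using a quadratic inequality designed
for that purpose. For optimisation problems there is a complete method for
questions of this kind: expressibility is characterised by a Galois connection
with weighted polymorphisms \cite{cccjz,fulla}.

We give a counterpart for counting, for all conservative clones on all finite
domains. The role of polymorphisms is played by multiplicative inequalities
such as the one defining $\LSM$. Every function in $\fclonelim{\calF,\B_1}$
satisfies the inequalities that $\calF$ satisfies. Conversely, for finite
$\calF$, every function satisfying them is within a factor $C$ of a function
in $\fclonelim{\calF,\B_1}$, where $C$ depends only on $\calF$ and the arity
(Theorem \ref{main}). The example in \cite{mcquillan} shows that $C$ cannot be
taken to be $1$. If clones are also closed under roots, the correspondence is
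an exact Galois connection (Theorem \ref{galois}).

We give three applications to the interval above. The first determines, apart
from a boundary case, which positive functions have a power that is exactly
definable (Theorem \ref{exact}). The second shows that $\IMP$ and $\B_1$
cannot simulate the random-cluster weights of the ferromagnetic Potts model,
even to within a subexponential factor (Theorem \ref{potts}). The third shows
that the interval contains a copy of the ordered set of all sets of primes,
and so at least continuum many clones (Theorem \ref{continuum}).

These results concern definability. We do not settle whether counting with lsm
weights reduces to \#BIS by some other kind of reduction, or whether \#BIS has
an FPRAS. Liu and Yin \cite{liuyin} recently gave subexponential approximation
algorithms for \#BIS and for positive lsm weights.

\section{A set closed under summation}

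We will attach to each $\calF\subseteq\B$ a set $\calC(\calF)$ defined by
inequalities. In this section we show that it is closed under summation and
that its members can be approximated by maximising products of powers of
functions in $\calF\cup\B_1$. Logarithms are to base $2$. A function is
positive if it has no zeros. Two functions $F,G$ are within a factor $C$ if
$F\leq CG$ and $G\leq CF$ pointwise. An operation $g:D^m\to D$ is applied to
vectors $\vecx^1,\cdots,\vecx^m\in D^k$ coordinate by coordinate.

A \emph{rule} consists of positive reals $\alpha_1,\cdots,\alpha_m$, positive
reals $\beta_1,\cdots,\beta_n$ and operations $g_1,\cdots,g_n:D^m\to D$ such
that
\begin{equation}\label{balance}
\sum_{a\,:\,v_a=d}\alpha_a=\sum_{b\,:\,g_b(\vecv)=d}\beta_b
\qquad\text{for all $\vecv\in D^m$ and $d\in D$.}
\end{equation}
Summing over $d$ gives $\sum_a\alpha_a=\sum_b\beta_b$. A function $F\in\B_k$
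\emph{satisfies} the rule if
\begin{equation}\label{satisfy}
\prod_{a=1}^m F(\vecx^a)^{\alpha_a}\leq
\prod_{b=1}^n F(g_b(\vecx^1,\cdots,\vecx^m))^{\beta_b}
\end{equation}
for all $\vecx^1,\cdots,\vecx^m\in D^k$. Condition \eqref{balance} says that
all unary functions satisfy \eqref{satisfy} with equality. For example, $\LSM$
is defined by the rule with operations $\wedge,\vee$ and all weights $1$.
Define
\begin{align*}
\calC(\calF)=\{F\in\B:\ &\text{$F$ satisfies every rule}\\
&\text{that is satisfied by all functions in $\calF$}\}.
\end{align*}

The first lemma extends the one-variable case of the four functions theorem
\cite{ad} and of its version for $2m$ functions \cite{ak,rs}. The proof writes
the logarithm of a sum as an expected maximum. This identity is the Gumbel
trick, which is applied to partition functions in \cite{hj} and, in an
equivalent form, in \cite{liuyin}.

\begin{lemma}\label{onevar}
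Fix a rule. Let $A_1,\cdots,A_m,B_1,\cdots,B_n\in\B_1$ be such that
\[
\prod_a A_a(v_a)^{\alpha_a}\leq\prod_b B_b(g_b(\vecv))^{\beta_b}
\qquad\text{for all $\vecv\in D^m$.}
\]
Then
\[
\prod_a\Big(\sum_{d\in D}A_a(d)\Big)^{\alpha_a}\leq
\prod_b\Big(\sum_{d\in D}B_b(d)\Big)^{\beta_b}.
\]
\end{lemma}
\begin{proof}
We may assume that no $A_a$ is identically zero. The hypothesis then shows
that no $B_b$ is identically zero.

Let $\xi_d$, for $d\in D$, be independent exponential random variables of rate
$1$. For nonzero $A\in\B_1$ put $X(A)=\max_d A(d)/\xi_d$. Then $1/X(A)$ is a
minimum of independent exponential variables, so it is exponential of rate
$\sum_dA(d)$. Hence
\begin{equation}\label{gumbel}
\mathbb E\log X(A)=\gamma+\log\sum_dA(d),
\end{equation}
where $\gamma=-\mathbb E\log\xi_d$ is finite and does not depend on $A$.

Given the values $\xi_d$, choose $v_a$ attaining the maximum in $X(A_a)$. By
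\eqref{balance} we have
$\prod_a\xi_{v_a}^{\alpha_a}=\prod_b\xi_{g_b(\vecv)}^{\beta_b}$. Therefore
\[
\prod_aX(A_a)^{\alpha_a}
=\prod_a\left(\frac{A_a(v_a)}{\xi_{v_a}}\right)^{\alpha_a}
\leq\prod_b\left(\frac{B_b(g_b(\vecv))}{\xi_{g_b(\vecv)}}\right)^{\beta_b}
\leq\prod_bX(B_b)^{\beta_b}.
\]
Take logarithms and then expectations, and apply \eqref{gumbel}. The terms in
$\gamma$ cancel because $\sum_a\alpha_a=\sum_b\beta_b$.
\end{proof}

Let $\EQ\in\B_2$ be the indicator function of equality. A substitution of
$F\in\B_k$ is a function of the form
$(x_1,\cdots,x_\ell)\mapsto F(x_{i_1},\cdots,x_{i_k})$. Variables may be
repeated or unused.

\begin{lemma}\label{closed}
$\calC(\calF)$ contains $\calF$, $\B_0$, $\B_1$ and $\EQ$. It is closed under
substitutions, pointwise products, positive real powers, pointwise limits,
summation over a variable, and maximisation over a variable.
\end{lemma}
\begin{proof}
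It suffices to consider the set of functions satisfying one rule. Constants
and unary functions satisfy it by \eqref{balance}. For $\EQ$, either the left
side of \eqref{satisfy} is $0$ or both sides are $1$. Closure under
substitutions, products, powers and limits is immediate from \eqref{satisfy}.

Suppose that $F\in\B_{k+1}$ satisfies the rule, and let
$\vecx^1,\cdots,\vecx^m\in D^k$. Apply Lemma \ref{onevar} with
\[
A_a(z)=F(\vecx^a,z),\qquad B_b(z)=F(g_b(\vecx^1,\cdots,\vecx^m),z).
\]
This gives \eqref{satisfy} for $\sum_zF(\vecx,z)$. Finally,
$\max_zF(\vecx,z)$ is the limit of $(\sum_zF(\vecx,z)^t)^{1/t}$ as
$t\to\infty$.
\end{proof}

For the converse we adapt the linear programming argument used for valued
constraints in \cite{cccjz,fulla}. For $d\in D$ let $U_d\in\B_1$ take the
value $2$ at $d$ and $1$ elsewhere, and put $\calU=\{U_d,1/U_d:d\in D\}$.

Let $R=\{\vecx^1,\cdots,\vecx^m\}$ be a nonempty subset of $D^k$, listed in a
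fixed order. For an operation $g:D^m\to D$ write
$g(R)=g(\vecx^1,\cdots,\vecx^m)$. Thus $g(R)=(g(\vecc_1),\cdots,g(\vecc_k))$
where $\vecc_i=(x^1_i,\cdots,x^m_i)$. The projections $\pi_a(\vecv)=v_a$ have
$\pi_a(R)=\vecx^a$. A \emph{constraint} is a function of $g$ of the form
\[
\phi(g)=H(g(\vecv_1),\cdots,g(\vecv_\ell))
\]
with $H\in\calF\cup\calU$ and $\vecv_1,\cdots,\vecv_\ell\in D^m$. Let $\Phi_R$
be the set of constraints that are nonzero at all $m$ projections. Let
$\Omega_R$ be the set of operations at which all constraints in $\Phi_R$ are
nonzero. Then $\Omega_R$ is finite and contains the projections. For finitely
supported $\lambda:\Phi_R\to\Rnonneg$ define $M_\lambda\in\B_k$ by
\[
M_\lambda(\vecx)=\max\Big\{\prod_{\phi\in\Phi_R}\phi(g)^{\lambda(\phi)}:
g\in\Omega_R,\ g(R)=\vecx\Big\},
\]
where an empty maximum is $0$.

\begin{lemma}\label{farkas}
Let $F\in\calC(\calF)$ have nonempty support $R$. Let $\epsilon>0$, and let
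$F_\epsilon$ agree with $F$ on $R$ and equal $\epsilon$ elsewhere. For every
$\eta>0$ there exists $\lambda$ with
\[
2^{-\eta}F\leq M_\lambda\leq2^\eta F_\epsilon.
\]
If $\calF$ is finite, this also holds for $\eta=0$. If in addition $F$ is
positive, and all nonzero values of $F$ and of the functions in $\calF$ are
integer powers of $2$, then $F=M_\lambda$ for a rational-valued $\lambda$.
\end{lemma}
\begin{proof}
In $\R^{\Omega_R}\times\R^m$ consider the vectors
\begin{align*}
\vecu_\phi&=\big((\log\phi(g))_{g\in\Omega_R},\ (-\log\phi(\pi_a))_{a\leq m}\big)
\qquad(\phi\in\Phi_R),\\
\vecw&=\big((\log F_\epsilon(g(R)))_{g\in\Omega_R},\ (-\log F(\vecx^a))_{a\leq m}\big).
\end{align*}
Let $K$ be the convex cone generated by the $\vecu_\phi$ and the standard unit
vectors. We claim that $\vecw$ is in the closure of $K$.

Suppose not. Then some vector $((\beta_g),(\alpha_a))$ has nonnegative inner
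product with all of $K$ and negative inner product with $\vecw$. Its entries
are nonnegative, because $K$ contains the unit vectors. We have
\begin{align}
\sum_a\alpha_a\log\phi(\pi_a)&\leq\sum_g\beta_g\log\phi(g)
\qquad\text{for all $\phi\in\Phi_R$,}\label{valid}\\
\sum_a\alpha_a\log F(\vecx^a)&>\sum_g\beta_g\log F_\epsilon(g(R)).\label{violated}
\end{align}
Adding $1$ to both $\alpha_a$ and $\beta_{\pi_a}$ preserves these
inequalities, so we may assume that every $\alpha_a$ is positive. Discard the
operations with $\beta_g=0$. Applying \eqref{valid} to the constraints
$U_d(g(\vecv))$ and $1/U_d(g(\vecv))$ gives \eqref{balance}, so we have a
rule.

Every $H\in\calF$ satisfies this rule. Indeed, let $\vecy^1,\cdots,\vecy^m$ be
arguments for $H$. If some $H(\vecy^a)$ is zero then \eqref{satisfy} is
trivial. Otherwise $\phi(g)=H(g(\vecy^1,\cdots,\vecy^m))$ is a constraint in
$\Phi_R$, and \eqref{satisfy} is \eqref{valid}. Since $F\in\calC(\calF)$, it
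follows that $F$ satisfies the rule. As $F\leq F_\epsilon$, this contradicts
\eqref{violated} and proves the claim.

Choose a point of $K$ within $\eta$ of $\vecw$ in every coordinate, and write
it as $\sum_\phi\lambda(\phi)\vecu_\phi$ plus a nonnegative vector. Then
\begin{align*}
\sum_\phi\lambda(\phi)\log\phi(g)&\leq\log F_\epsilon(g(R))+\eta
&&\text{for $g\in\Omega_R$,}\\
\sum_\phi\lambda(\phi)\log\phi(\pi_a)&\geq\log F(\vecx^a)-\eta
&&\text{for $1\leq a\leq m$.}
\end{align*}
These give the two bounds on $M_\lambda$. If $\calF$ is finite then $K$ is
finitely generated, hence closed, and we can take $\eta=0$. Under the last
hypothesis $F_\epsilon=F$, and the inequalities above with $\eta=0$ form a
feasible finite system with integer coefficients. Such a system has a rational
solution.
\end{proof}

\section{Application to functional clones}

We follow the terminology of \cite{lsm}. A pps-formula over $\calF$ is an
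expression
\[
\sum_{y_1,\cdots,y_\ell\in D}\ \prod_{j=1}^sH_j(\vecx,\vecy)
\]
in which each $H_j$ is a substitution of a function in $\calF\cup\{\EQ\}$. The
set of functions given by such formulas is $\fclone\calF$. A function belongs
to $\fclonelim\calF$ if, for some finite $\calF'\subseteq\calF$, it is a
pointwise limit of functions in $\fclone{\calF'}$. Commas inside the brackets
denote unions. By Lemma \ref{closed},
\begin{equation}\label{sound}
\fclonelim{\calF,\B_1}\subseteq\calC(\calF).
\end{equation}

Call a finite set $\Psi\subseteq\Phi_R$ \emph{sufficient} if every operation
outside $\Omega_R$ is a zero of some constraint in $\Psi$. There are only
finitely many operations $D^m\to D$, so every finite subset of $\Phi_R$ is
contained in a sufficient set.

\begin{lemma}\label{round}
For every sufficient $\Psi\subseteq\Phi_R$ there is a constant $C_\Psi$ such
that, for all $\lambda$ supported on $\Psi$, the function $M_\lambda$ is
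within a factor $C_\Psi$ of a function in $\fclone{\calF,\calU}$.
\end{lemma}
\begin{proof}
Define
\[
G(\vecx)=\sum_{g:D^m\to D}\ \prod_{i=1}^k\EQ(x_i,g(\vecc_i))
\prod_{\phi\in\Psi}\phi(g)^{\lfloor\lambda(\phi)\rfloor+1}.
\]
This is a pps-formula over $\calF\cup\calU$, with one bound variable
$g(\vecv)$ for each $\vecv\in D^m$. All exponents are at least $1$, so the
terms with $g\notin\Omega_R$ vanish. Put
\[
L=\max_{g\in\Omega_R}\prod_{\phi\in\Psi}\max(\phi(g),1/\phi(g)).
\]
For $g\in\Omega_R$ with $g(R)=\vecx$, the corresponding term is within a
factor $L$ of $\prod_\phi\phi(g)^{\lambda(\phi)}$. Hence
$M_\lambda/L\leq G\leq|\Omega_R|LM_\lambda$, and we can take
$C_\Psi=|\Omega_R|L$.
\end{proof}

\begin{theorem}\label{galois}
For every $\calF\subseteq\B$, the set $\calC(\calF)$ is the smallest set that
contains $\calF\cup\B_1$ and is closed under pps-formulas, positive real
powers and pointwise limits.
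\end{theorem}
\begin{proof}
By Lemma \ref{closed}, $\calC(\calF)$ has these properties. We will show that
every $F\in\calC(\calF)$ is a limit of roots of functions in
$\fclone{\calF,\B_1}$. This is clear for $F=0$. Otherwise, by Lemma
\ref{farkas}, $F$ is a limit of functions $M_\lambda$, so it suffices to treat
one $M_\lambda$. Choose a sufficient set $\Psi$ containing the support of
$\lambda$. For each integer $N\geq1$, Lemma \ref{round} gives
$G_N\in\fclone{\calF,\calU}$ within a factor $C_\Psi$ of
$M_{N\lambda}=M_\lambda^N$. Then $G_N^{1/N}\to M_\lambda$.
\end{proof}

\begin{theorem}\label{main}
Let $\calF\subseteq\B$ be finite and let $k\geq1$. There is an integer $C$
such that, for all $F\in\B_k$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $F\in\calC(\calF)$.
\item For every $t>0$, the function $F^t$ is within a factor $C$ of a function
in $\fclonelim{\calF,\B_1}$.
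\item As $N\to\infty$, the function $F^N$ is within a factor $2^{o(N)}$ of a
function in $\fclonelim{\calF,\B_1}$.
\end{enumerate}
If $F$ is positive, the function in (ii) can be taken from
$\fclone{\calF,\calU}$.
\end{theorem}
\begin{proof}
Since $\calF$ is finite, each $\Phi_R$ is finite and so is itself sufficient.
Choose an integer $C$ that is at least $C_{\Phi_R}$ for all nonempty
$R\subseteq D^k$.

Assume (i). Since $\calC(\calF)$ is closed under powers, it suffices to prove
(ii) for $t=1$, and we may assume $F\neq0$. By Lemmas \ref{farkas} and
\ref{round}, for every $\epsilon>0$ there exists
$G_\epsilon\in\fclone{\calF,\calU}$ with
\[
F/C\leq G_\epsilon\leq CF_\epsilon.
\]
If $F$ is positive then $F_\epsilon=F$ and we are done. In general the
$G_\epsilon$ stay bounded as $\epsilon\to0$, so a subsequence converges to a
function $G$ within a factor $C$ of $F$. The set $\calF\cup\calU$ is finite,
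so $G\in\fclonelim{\calF,\B_1}$.

Clearly (ii) implies (iii). Assume (iii), and let $G_N$ be the function it
provides. Then $G_N\in\calC(\calF)$ by \eqref{sound}, and $G_N^{1/N}\to F$.
Lemma \ref{closed} gives (i).
\end{proof}

\section{Application to lsm functions}

From now on $D=\{0,1\}$. For $\vecx\in\{0,1\}^k$ and
$T\subseteq\{1,\cdots,k\}$ write
\[
|\vecx|=\sum_ix_i,\qquad x_T=\prod_{i\in T}x_i,\qquad
Q(\vecx)=\sum_{i<j}x_ix_j=\binom{|\vecx|}2.
\]
For every $A\geq1$, reading $0^0$ as $1$, we have
\begin{equation}\label{and}
A^{x_T}=\sum_{z=0}^1(A-1)^z\prod_{i\in T}\IMP(z,x_i),
\end{equation}
so this function is in $\fclone{\IMP,\B_1}$.

\begin{lemma}\label{convex}
If $\psi:\{0,\cdots,k\}\to\R$ is convex then $2^{\psi(|\vecx|)}$ is in
$\calC(\IMP)$.
\end{lemma}
\begin{proof}
The function $\psi$ is an affine function plus a nonnegative combination of
the functions $j\mapsto\max(0,j-i)$. Also
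\[
2^{\max(0,|\vecx|-i)}=\max_{z\in\{0,1\}}2^{-iz}\prod_{j=1}^k2^{zx_j}.
\]
Now apply \eqref{and} and Lemma \ref{closed}.
\end{proof}

In particular $\calC(\IMP)$ contains the arity $4$ function
$2^{\max(0,|\vecx|-2)}$, which McQuillan \cite{mcquillan} showed to lie
outside $\fclonelim{\IMP,\B_1}$. So the factor $C$ in Theorem \ref{main} is
necessary. However, it can be absorbed into one fixed ferromagnetic
interaction.

\begin{theorem}\label{exact}
Let $\calF\subseteq\B$ be a finite set containing $\IMP$ and let $k\geq1$.
There is an integer $A\geq1$ such that $FA^Q\in\fclone{\calF,\B_1}$ for every
positive $F\in\calC(\calF)$ of arity $k$. Consequently the following hold for
every positive $F\in\B_k$.
\begin{enumerate}[label=(\roman*)]
\item If $F\notin\calC(\calF)$, then $F^t\notin\fclonelim{\calF,\B_1}$ for all
$t>0$.
\item If $F\delta^Q\in\calC(\calF)$ for some $0<\delta<1$, then
$F^t\in\fclone{\calF,\B_1}$ for all sufficiently large $t$. This applies to
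every interior point $F$ of $\calC(\calF)\cap\B_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C\geq2$ be as in Theorem \ref{main}. Let $\calT$ be the set of subsets of
$\{1,\cdots,k\}$ of size at least two. Put $B=C^{2^k}$ and $A=B^{|\calT|}$.

For $T\in\calT$, the function $\sum_{\{i,j\}\subseteq T}x_ix_j-x_T$ is a
convex function of $\sum_{i\in T}x_i$, since its second differences are $0$ or
$1$. By Lemma \ref{convex} and \eqref{and} it follows that
$B^{Q-x_T}\in\calC(\IMP)\subseteq\calC(\calF)$. So if $F\in\calC(\calF)$ is
positive then
\[
F'=FA^Q\prod_{T\in\calT}B^{-x_T}\in\calC(\calF).
\]
By Theorem \ref{main} there exists $G\in\fclone{\calF,\calU}$ within a factor
$C$ of $F'$. M\"obius inversion gives $F'/G=\prod_Ta_T^{x_T}$, where $T$
ranges over all subsets and $a_T$ is a product of $2^{|T|}$ values of $F'/G$
or their reciprocals. Hence $a_T\geq1/B$, and
\[
FA^Q=G\prod_{|T|\leq1}a_T^{x_T}\prod_{T\in\calT}(Ba_T)^{x_T}
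\]
is in $\fclone{\calF,\B_1}$ by \eqref{and}.

Statement (i) follows from \eqref{sound} and closure under powers. For (ii),
take $t$ with $\delta^{-t}\geq A$. Then
$F^tA^{-Q}=(F\delta^Q)^t(\delta^{-t}/A)^Q$ is in $\calC(\calF)$, and we apply
the first statement to this function.
\end{proof}

If $\calF=\{\IMP\}$, the function $F$ is rational-valued and $t$ is an
integer, the formula in (ii) uses only rational unary functions. Counting with
the constraint $F^t$ then has an approximation-preserving reduction to \#BIS,
because this is true of every finite set of rational-valued lsm functions of
arity at most two \cite{conservative}. By Lemma \ref{convex}, (ii) covers all
functions $2^{\psi(|\vecx|)}$ with $\psi$ strictly convex.

Let $\Gamma$ be a graph, possibly with loops and parallel edges, and let
$q>1$. For $\vecx\in\{0,1\}^{E(\Gamma)}$ let $\kappa_\Gamma(\vecx)$ be the
number of components of the spanning subgraph with edge set $\{e:x_e=1\}$.
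Define the random-cluster weight
\[
W_{\Gamma,q}(\vecx)=q^{\kappa_\Gamma(\vecx)}.
\]
It is lsm. For integer $q$, multiplying by unary edge weights and summing
gives the partition function of the ferromagnetic Potts model, which is
\#BIS-hard to approximate for $q>2$ \cite{gj}.

The rule used below is of the type that {\v Z}ivn{\'y}, Cohen and Jeavons
\cite{zivny} used for binary submodular functions. It is suggested by the
classical fact that the cycle matroid of $K_4$ is not a gammoid.

\begin{theorem}\label{potts}
$W_{\Gamma,q}\in\calC(\IMP)$ if and only if $\Gamma$ has no $K_4$ minor. If
$\Gamma$ consists of $n$ disjoint copies of $K_4$, then no function in
$\fclonelim{\IMP,\B_1}$ is within a factor less than $q^{n/8}$ of
$W_{\Gamma,q}$.
\end{theorem}
\begin{proof}
Consider the operations
\begin{align*}
g_1(\vecv)&=v_1\vee v_2\vee v_3\vee v_4,&
g_2(\vecv)&=v_1v_2\vee v_2v_3\vee v_3v_4,\\
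g_3(\vecv)&=v_2v_4\vee v_4v_1\vee v_1v_3,&
g_4(\vecv)&=v_1v_2v_3v_4.
\end{align*}
If $|\vecv|=2$ then exactly one of $g_2(\vecv),g_3(\vecv)$ is $1$, and if
$|\vecv|\geq3$ then both are. So $\sum_bg_b(\vecv)=|\vecv|$ for all $\vecv$,
and taking all weights to be $1$ gives a rule. The operations are monotone, so
$\IMP$ satisfies this rule.

In $K_4$, let $\vecx^a$ be the triangle that avoids vertex $a$. Each of these
four subgraphs has two components. Applying $g_1,g_2,g_3,g_4$ gives the whole
graph, the path $3,4,1,2$, the path $1,3,2,4$ and the empty graph. These have
$1$, $1$, $1$ and $4$ components. So for $W_{K_4,q}$ the two sides of
\eqref{satisfy} are $q^8$ and $q^7$, and $W_{K_4,q}\notin\calC(\IMP)$.

For $n$ copies of $K_4$, use the same four subgraphs in each copy. If
$G\in\fclonelim{\IMP,\B_1}$ is within a factor $L$ of $W_{\Gamma,q}$, then $G$
satisfies the rule by \eqref{sound}. Hence $L^{-4}q^{8n}\leq L^4q^{7n}$, that
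is, $L\geq q^{n/8}$.

Fixing $x_e$ to $0$ or $1$ deletes or contracts $e$. This can be done by
multiplying by a unary function and summing. Isolated vertices only contribute
constant factors. So if $\Gamma$ has a $K_4$ minor then
$W_{\Gamma,q}\notin\calC(\IMP)$.

For the converse we use induction on the number of edges, the case of no edges
being trivial. Every simple graph of minimum degree at least three has a $K_4$
minor \cite{dirac}. So if $\Gamma$ has an edge but no $K_4$ minor, it has a
loop, two parallel edges, or a vertex of degree one or two. A loop or a
pendant edge contributes a unary factor. If $x,y$ are the variables of two
parallel edges, replace them by one edge with variable $z$ to get $\Gamma'$.
Since $\kappa_{\Gamma'}$ is nonincreasing in $z$,
\[
W_{\Gamma,q}(x,y,\cdots)=\max_z\,\IMP(x,z)\IMP(y,z)W_{\Gamma',q}(z,\cdots).
\]
In the remaining case let $x,y$ be the variables of the edges at a vertex of
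degree two. Suppress this vertex to get $\Gamma'$, whose new edge has variable
$z$. Then
$\kappa_\Gamma(x,y,\cdots)=\kappa_{\Gamma'}(xy,\cdots)+(1-x)(1-y)$. Since
$\kappa_{\Gamma'}+z$ is nondecreasing in $z$,
\[
W_{\Gamma,q}(x,y,\cdots)
=q^{1-x-y}\max_z\,\IMP(z,x)\IMP(z,y)q^zW_{\Gamma',q}(z,\cdots).
\]
In every case Lemma \ref{closed} completes the induction.
\end{proof}

Theorem \ref{potts} excludes gadgets that keep the edge variables. It does not
exclude reductions that encode the problem differently: for $q=2$ one can pass
to spin variables.

For the last application we need functions that detect the characteristic of a
field. Let $p$ be a prime and let $\mathbb K$ be an algebraically closed field
of characteristic $p$. Given subspaces $V_1,\cdots,V_k$ of a
finite-dimensional vector space over $\mathbb K$, write
$V(\vecx)=\sum_{i:x_i=1}V_i$. Let $\calL_p$ be the set of all functions of the
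form
\[
f(\vecx)=h(\vecx)-\dim V(\vecx),
\]
where $h$ is affine with integer coefficients. The next lemma uses the
standard device of placing points in general position in a subspace; see
\cite{lovasz}.

\begin{lemma}\label{linear}
$\calL_p$ is closed under addition, substitutions, and maximisation over a
variable. It contains $-y(1-z)$, and it contains $\kappa_\Gamma$ for every
graph $\Gamma$.
\end{lemma}
\begin{proof}
For addition take direct sums. For a substitution, give each new variable the
sum of the subspaces of the variables it replaces.

Let $f(\vecx,z)=h(\vecx)+cz-\dim(V(\vecx)+zY)$, where $Y$ is the subspace of
the variable $z$. If $c\leq0$ then the maximum is attained at $z=0$. Suppose
that $c>0$. Choose $y_1,\cdots,y_c\in Y$ in turn so that, for every $\vecx$,
the vector $y_j$ lies outside
$V(\vecx)+\operatorname{span}(y_1,\cdots,y_{j-1})$ unless that space contains
$Y$. This is possible because a vector space over an infinite field is not a
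finite union of proper subspaces. With
$Y'=\operatorname{span}(y_1,\cdots,y_c)$ we get
\[
\dim(V(\vecx)+Y')=\min\big(\dim V(\vecx)+c,\ \dim(V(\vecx)+Y)\big).
\]
Hence $\max_zf(\vecx,z)=h(\vecx)+c-\dim(V(\vecx)+Y')$. Passing to the quotient
by $Y'$ shows that this function is in $\calL_p$.

We have $-y(1-z)=z-(y\vee z)$, and $y\vee z$ is the dimension function of two
equal lines. Finally, over any field, $\kappa_\Gamma(\vecx)$ is the number of
vertices minus the rank of the vectors $e_u-e_v$ for the edges $uv$ selected
by $\vecx$.
\end{proof}

Let $\zeta$ be a primitive $p$th root of unity in some field. In
three-dimensional space over that field consider the $3p+3$ vectors
\[
e_1,\ e_2,\ e_3,\qquad e_{ij,s}=e_i-\zeta^se_j
\quad(1\leq i<j\leq3,\ s\in\mathbb Z/p\mathbb Z).
\]
They represent a Dowling geometry \cite{dowling}. Any two are independent.
Three are dependent exactly when they lie in a coordinate plane or have the
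form $e_{12,s},e_{23,t},e_{13,s+t}$. So their rank function $r_p$ does not
depend on the field or on $\zeta$. Define $F_p=2^{-r_p}$, which is lsm because
$r_p$ is submodular. The normalisation in the next proof is the usual one for
multilinear representations of Dowling geometries; compare \cite{beimel}.

\begin{lemma}\label{char}
Let $p$ be a prime. Then $-r_\ell\in\calL_p$ for every prime $\ell\neq p$, but
$-Nr_p\notin\calL_p$ for every integer $N\geq1$.
\end{lemma}
\begin{proof}
The first statement holds because $\mathbb K$ contains a primitive $\ell$th
root of unity.

Suppose that $\dim V(\vecx)=Nr_p(\vecx)+h(\vecx)$ for some subspaces $V_e$,
indexed by the $3p+3$ vectors, and some affine $h$. Taking $\vecx=0$ shows
that $h(\vecx)=\sum_eh_ex_e$. We first reduce to the case $h=0$. Put
$V'_e=V_e\cap\sum_{f\neq e}V_f$ and choose $P_e$ with $V_e=V'_e\oplus P_e$.
Removing one vector does not lower the rank of the whole configuration, so
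\[
h_e=\dim\sum_fV_f-\dim\sum_{f\neq e}V_f=\dim P_e.
\]
If $v_e\in V_e$ and $\sum_ev_e=0$, then each $v_e$ lies in $V'_e$. So the sum
of $\sum_eV'_e$ and all the spaces $P_e$ is direct. Replacing each $V_e$ by
$V'_e$ therefore gives $\dim V(\vecx)=Nr_p(\vecx)$.

Write $V_i$ and $V_{ij,s}$ for the spaces indexed by $e_i$ and $e_{ij,s}$. All
have dimension $N$, and the sum $V_1+V_2+V_3$ is direct. The space $V_{ij,s}$
lies in $V_i\oplus V_j$ and meets both summands trivially. Hence
\[
V_{ij,s}=\{v-T_{ij,s}v:v\in V_i\}
\]
for an isomorphism $T_{ij,s}:V_i\to V_j$. The space $V_{13,s+t}$ lies in
$V_{12,s}+V_{23,t}$. The elements of the latter with zero component in $V_2$
are the vectors $v-T_{23,t}T_{12,s}v$. Therefore
\[
T_{13,s+t}=T_{23,t}T_{12,s}.
\]
Identify $V_1,V_2,V_3$ so that $T_{12,0}=T_{23,0}=I$. Setting $s=0$ or $t=0$
shows that $T_{12,s}=T_{13,s}=T_{23,s}$. Call this map $T_s$. Then
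$T_{s+t}=T_tT_s$, so $T_1^p=I$. In characteristic $p$ this gives
$(T_1-I)^p=0$, so $T_1$ fixes a nonzero vector. But then
$V_{12,0}\cap V_{12,1}\neq0$, although the sum of these two spaces has
dimension $2N$.
\end{proof}

Let $\calW$ be the set of all random-cluster weights $W_{\Gamma,q}$ with
$q>1$. For a set $P$ of primes define
\[
\mathcal K_P=\fclonelim{\IMP,\B_1,\calW,\{F_p:p\in P\}}.
\]

\begin{theorem}\label{continuum}
For all sets of primes $P$ and $P'$ we have
\[
\fclonelim{\IMP,\B_1}\subsetneq\mathcal K_P\subseteq\LSM,
\]
and $\mathcal K_P\subseteq\mathcal K_{P'}$ if and only if $P\subseteq P'$.
\end{theorem}
\begin{proof}
The first inclusion is strict by Theorem \ref{potts}. The second follows from
\eqref{sound}, since all the generators satisfy the rule defining $\LSM$. It
remains to show that $F_p\notin\mathcal K_P$ when $p\notin P$.

Suppose that $p\notin P$ and $F_p\in\mathcal K_P$. Only finitely many
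generators are needed to define $F_p$. So by \eqref{sound} we have
$F_p\in\calC(\calF)$ for a finite set $\calF$ consisting of $\IMP$, some
random-cluster weights, and some functions $F_\ell$ with $\ell\neq p$. A
function and its positive powers satisfy the same rules, so we may assume that
all these random-cluster weights have $q=2$.

By Lemma \ref{farkas} we have $F_p=M_\lambda$ with $\lambda$ rational, where
$R$ is the whole cube. Choose an integer $N\geq1$ such that $N\lambda$ is
integer-valued. Let $\Phi'$ be the set of constraints in $\Phi_R$ that come
from functions other than $\IMP$. These constraints have no zeros, so
$\Omega_R$ is determined by the $\IMP$ constraints, which equal $1$ on it.
Thus
\[
-Nr_p(\vecx)=\max\Big\{\sum_{\phi\in\Phi'}N\lambda(\phi)\log\phi(g):
g\in\Omega_R,\ g(R)=\vecx\Big\}.
\]
The maximum is over a nonempty set for every $\vecx$. So, for a large enough
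integer $L$, it is unchanged if we drop the condition $g\in\Omega_R$ and add a
term $-Ly(1-z)$ for each constraint $\IMP(y,z)$ in $\Phi_R$. By Lemmas
\ref{linear} and \ref{char}, the resulting objective is in $\calL_p$ as a
function of the variables $g(\vecv)$.

Because $R$ is the whole cube, the vectors $\vecc_i$ are distinct. Hence
$-Nr_p$ is obtained from this objective by maximising over all variables other
than the $g(\vecc_i)$. Lemma \ref{linear} gives $-Nr_p\in\calL_p$, which
contradicts Lemma \ref{char}.
\end{proof}

\end{document}
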